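\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\cc}{^\circ}

\title{\bf Triviality of finite-variance stochastic heat flows\\ in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The critical stochastic heat flow is a random scaling limit of the multiplicative stochastic heat equation in the plane. In three dimensions the second moments also have a nontrivial critical limit, given by a point interaction. We prove that no nonnegative random measure on paths has these moments, and that every sequence of polymer measures approximating them converges to Wiener measure. For all $d\geq3$, we also prove that weak disorder holds whenever the second moment grows at rate at most $\delta\ell^{-2}$, where $\ell$ is the correlation range and $\delta$ depends only on $d$. Only two moments of the environment are used, and power-law correlations are allowed. The proofs add to one Brownian replica a Gaussian process that preserves the null sets of Wiener measure but destroys interactions of zero range.
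\end{abstract}

\tableofcontents

\section{Introduction}
This paper addresses the existence of a stochastic heat flow above dimension two. The question concerns the It\^o equation
\begin{equation}\label{SHE}
\partial_tu=\tfrac12\Delta u+\xi u,\qquad x\in\R^d,
\end{equation}
where the Gaussian noise $\xi$ is white in time and has spatial covariance $V$. For $d=1,2$, one can shrink the range of $V$ to zero and tune its strength so that a random limit of finite variance survives. We show that this is impossible for $d\geq3$.

We work in a setting that includes \eqref{SHE}. A {\bf covariance} is a continuous, nonnegative, positive definite function $V$ on $\R^d$. An {\bf environment} with covariance $V$ is a jointly measurable family of random weights $\mc W_t(w)\geq0$, indexed by continuous paths $w$, such that
\begin{equation}\label{env}
\EE[\mc W_t(w)]=1,\qquad
\EE[\mc W_t(w)\mc W_t(w')]=\exp\int_0^tV(w_s-w'_s)\,\dd s.
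\end{equation}
Let $X$ be a standard Brownian motion with initial law $\mu$ under $\bP_\mu$, and set
\[
Z_t(\mu,\varphi)=\bE_\mu[\mc W_t(X)\varphi(X)].
\]
For $\mc W_t(w)=\exp\{\int_0^t\xi(s,w_s)\dd s-V(0)t/2\}$, the Feynman--Kac formula shows that $\int u(t,x)\mu(\dd x)$ has the law of $Z_t(\mu,u(0,X_t))$. The Poissonian polymer of Comets and Yoshida \cite{CY} is another example, with $V(x)$ a multiple of the volume of $B\cap(B+x)$ for a ball $B$.

\subsection{Second moments and point interactions}
By \eqref{env}, second moments are governed by the operator $\Delta+V$, which acts on the difference of two replicas. The top of its spectrum,
\[
\lambda(V)=\sup_{\|\psi\|_2=1}\int\big(V\psi^2-|\nabla\psi|^2\big)\dd x,
\]
gives their exponential growth rate. The natural zero-range limits of $\Delta+V$ are the self-adjoint extensions of the restriction of $\Delta$ to $C_c^\infty(\R^d\setminus\{0\})$. For $d\geq4$ the only extension is $\Delta$ \cite[Theorem~X.11]{RS}.

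For $d=2$, Bertini and Cancrini \cite{BC} found a critical window in which the second moments converge to those of a nontrivial extension. Caravenna, Sun and Zygouras \cite{CSZ} constructed the corresponding random limit, the critical stochastic heat flow, and Tsai \cite{Tsai} characterized it by its moments. Clark and Mian \cite{CM} lifted the flow to a random measure on paths. Its mean is Wiener measure, and its second moment describes two paths with a point interaction.

The first step of this program is also available for $d=3$. Write $h_t(z)=(4\pi t)^{-d/2}\e^{-|z|^2/(4t)}$. The extensions other than $\Delta$ form a family $\Delta_\theta$, $\theta\in\R$, with heat kernels
\begin{equation}\label{htheta}
h^\theta_t(z,z')=h_t(z-z')+\frac1{|z||z'|}\int_{|z|+|z'|}^\infty
\e^{\theta(u-|z|-|z'|)}\frac{u\,\e^{-u^2/(4t)}}{(4\pi t)^{3/2}}\,\dd u;
\end{equation}
see \cite{ABD,AGHH}. Each $\Delta_\theta$ is a limit of operators $\Delta+V_\vep$ with covariances $V_\vep$ of range $\vep$. The associated path measures are studied in \cite{CKMV,Nak}. Dimension three therefore has a critical window and an explicit candidate for the second moment of a flow. The problem is whether any random object realizes it.

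\subsection{Weak disorder beyond the $L^2$-threshold}
Consider environments with covariance $\beta^2R$ for a fixed $R$. Let $\beta_{L^2}$ be the supremum of the $\beta$ for which $Z_t(\delta_0,1)$ is bounded in $L^2$. {\bf Weak disorder} means that $Z_t(\delta_0,1)$ is uniformly integrable. For \eqref{SHE} with mollified white noise, it holds below a critical value $\beta_c$ \cite{MSZ}, and it implies a deterministic scaling limit \cite{CNN}.

On $\mathbb Z^d$ with $d\geq3$, the inequality $\beta_{L^2}<\beta_c$ follows from Birkner's criterion \cite{Bir} and the work in \cite{BGH,BS1,BS2,BT}. The case $d=3$ is marginal and is the hardest. Junk and Lacoin \cite{JL} give finer results at $\beta_c$. The continuum inequality is recorded as an expectation in \cite[Section~1.2]{CNN}. Very recently, Hong, Xiong and Xu \cite{HXX} obtained weak disorder beyond the $L^2$-threshold for a fixed Gaussian environment in continuous space. They compare with a disordered pinning model and apply the criterion of Berger and Lacoin \cite{BL}.

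These results suggest that the three-dimensional window is trivial. However, each of them fixes a model and gives a gap that depends on that model. They leave room for a random limit along a sequence of models in which the shape of the covariance or the law of the noise changes with the scale. They also leave room for a flow constructed by other means. The theorems below deal with both possibilities.

\subsection{Main results of this paper}
The first theorem is a scale-invariant criterion for weak disorder. Its constants depend neither on the shape of $V$ nor on the law of the environment. We identify a probability density $f$ with the law $f\,\dd x$.

\begin{thm}\label{thm:main}
Let $d\geq3$, $2<a<d$ and $1+2/a<p<2$. There are $\delta,C\in(0,\infty)$, depending only on $(d,a,p)$, with the following property. Suppose that a covariance $V$ satisfies, for some $\ell>0$,
\begin{equation}\label{hyp}
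\lambda(V)\leq\delta\ell^{-2},\qquad
V(x)\leq\delta\ell^{a-2}|x|^{-a}\quad\text{for }|x|>\ell.
\end{equation}
Then the following hold for every environment with covariance $V$.\smallskip

\noindent{\rm(1$\cc$)} $\sup_{t}\EE[Z_t(\delta_0,1)^p]<\infty$. In particular, weak disorder holds.\smallskip

\noindent{\rm(2$\cc$)} For all bounded probability densities $f$, all $t\geq0$ and all measurable $\varphi$ with $0\leq\varphi\leq1$,
\[
\EE\big|Z_t(f,\varphi)-\bE_f[\varphi(X)]\big|\leq C\big(\ell^d\|f\|_\infty\big)^{\frac{a(p-1)-2}{2d}}.
\]
\end{thm}

\begin{cor}\label{cor:main}
Let $d\geq3$.\smallskip

\noindent{\rm(1$\cc$)} Let $V_\vep$ be any covariances supported in $\{|x|\leq\vep\}$ with $\vep^2\lambda(V_\vep)\to0$, and let $Z^\vep$ come from any environments with these covariances. For every bounded probability density $f$ and every $\chi<(d-2)/2$,
\[
\sup_{t\geq0}\;\sup_{0\leq\varphi\leq1}\EE\big|Z^\vep_t(f,\varphi)-\bE_f[\varphi(X)]\big|=O(\vep^\chi),\qquad\vep\to0.
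\]

\noindent{\rm(2$\cc$)} Let $R\neq0$ be a covariance with $R(x)=O(|x|^{-a})$ for some $a>2$. There is $\eta_R>0$ such that every environment with covariance $\beta^2R$ is in weak disorder when $\beta^2\leq\beta_{L^2}^2+\eta_R$. If $R$ is supported in $\{|x|\leq\ell\}$, one can take $\eta_R=\delta_d/(\ell^2R(0))$, where $\delta_d>0$ depends only on $d$.
\end{cor}

Part (1$\cc$) covers the entire critical window, and it allows second moments that grow like $\exp\{o(\vep^{-2})t\}$. Its exponent cannot exceed $(d-2)/2$, which is the order of the fluctuations inside the $L^2$-region \cite{CNN}. Some decay condition as in \eqref{hyp} is needed, since the covariance $\kappa^2|x|^{-2}$ with small $\kappa$ admits random solutions of finite variance \cite{MT}. For a fixed Gaussian environment, the existence of a gap in (2$\cc$) is the type of result obtained in \cite{HXX}, and we do not claim it as new. The additions are the uniform size of the gap and the arbitrary law of the environment.

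The second theorem does not refer to any model. Let $d=3$, fix a bounded probability density $f$, and let $\Omega$ be the space of maps from the dyadic rationals of $[0,1]$ to $\R^3$. We regard $\bP=\bP_f$ as a measure on $\Omega$. Put
\[
Q^\theta_t(x,x';y,y')=h^\theta_t(x-x',y-y')\,h_{t/4}\Big(\frac{x+x'}2-\frac{y+y'}2\Big).
\]
Let $U^\theta$ be the measure on $\Omega^2$ whose marginal at times $0=t_0<\dots<t_m=1$ has density
\[
f(x_0)f(x_0')\prod_{l=1}^mQ^\theta_{t_l-t_{l-1}}(x_{l-1},x'_{l-1};x_l,x_l').
\]
By \eqref{htheta}, $U^\theta-\bP\otimes\bP$ is a finite, nonzero, nonnegative measure. It carries the pairs of paths that interact. Denote its first marginal by $\nu^\theta$.

\begin{thm}\label{thm:nogo}
Let $d=3$ and $\theta\in\R$.\smallskip

\noindent{\rm(1$\cc$)} The measures $\nu^\theta$ and $\bP$ are mutually singular.\smallskip

\noindent{\rm(2$\cc$)} Let $M_k$ be random finite nonnegative measures on $\Omega$. Suppose that
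\[
\EE[M_k(\varphi)]\to\bP(\varphi),\qquad\EE[M_k(\varphi)^2]\to U^\theta(\varphi\otimes\varphi)
\]
for all bounded continuous cylinder functions $\varphi$. Then $M_k(\varphi)\to\bP(\varphi)$ in $L^1$ for all such $\varphi$.\smallskip

\noindent{\rm(3$\cc$)} No random nonnegative measure $M$ on $\Omega$ satisfies $\EE[M]=\bP$ and $\EE[M\otimes M]=U^\theta$.
\end{thm}

Thus the polymer measure of \cite{CM} has no three-dimensional analogue, whichever nontrivial extension is chosen. Part (2$\cc$) applies equally to lattice models and to noise correlated in time, provided that their first two moments converge as stated. We emphasize the limits of these results. They use nonnegativity, and they do not exclude limits of infinite variance. In particular, the question of an intermediate disorder regime at $\beta_c$, raised in \cite{Junk}, is not settled here.

The proofs start from Birkner's size-biasing argument \cite{Bir}. They then use fractional moments, coarse graining and a change of measure, as developed for pinning models in \cite{DGLT,Ton,GLT} and for random walk pinning in \cite{BS1,BS2,BT}. Spreading the change of measure over many scales in the marginal case is an idea from \cite{GLT,BT}. Our contribution is the way in which this change is realized and estimated. We add to one replica an independent Gaussian process whose increments over a time $t$ have variance at least of order $t^{3/2}/\log(1/t)$. This is just on the absolutely continuous side of Cheridito's threshold $H=3/4$ for mixed fractional Brownian motion \cite{Che}. A local nondeterminism bound in the sense of Berman \cite{Ber}, combined with positive definiteness of $V$, then gives a Markovian upper bound for every term of the Feynman--Kac series. The Green function of this bound is lowered near the origin by an amount of order
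\[
\int_{\ell^2}^1\frac{\sqrt t}{\log_2(4/t)}\,t^{-d/2}\,\dd t,
\]
which diverges as $\ell\to0$ exactly when $d\geq3$. No renewal asymptotics are needed, and this is why the constants are uniform.\smallskip

\noindent{\bf Remainder of this paper.} Section~\ref{sec:pert} constructs the perturbation. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:frac}, and Theorem~\ref{thm:nogo} in Section~\ref{sec:sing}.\smallskip

\noindent{\bf Frequently used notation.} The bracket $\la\cdot,\cdot\ra$ is the integral of a product over $\R^d$. A kernel such as $h_t$ also denotes its convolution operator, and a potential also denotes its multiplication operator. For $\Lambda>0$, put $G_\Lambda=\int_0^\infty\e^{-\Lambda t}h_t\,\dd t=(\Lambda-\Delta)^{-1}$. For bounded $V\geq0$ we use the Birman--Schwinger principle in the form
\begin{equation}\label{BS}
\lambda(V)\leq\Lambda\iff\|V^{1/2}G_\Lambda V^{1/2}\|_{L^2\to L^2}\leq1.
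\end{equation}
The {\bf blocks} are the intervals $(i-1,i]$, $i=1,2,\dots$. Given an initial law, $X$ and $Y$ are independent Brownian motions with that initial law, and $\bE^Y$ integrates out $Y$ alone. If the initial law is $f$, then $\tilde f$ is the density of $X_0-Y_0$. The constants $c,C\in(0,\infty)$ may vary between occurrences.

\section{A Gaussian perturbation of one replica}\label{sec:pert}
This section constructs the change of measure used for both theorems and bounds its cost and its effect. Fix a finite nonempty set $I$ of positive integers and $N\in\{1,2,\dots,\infty\}$. Let $\mc J_j(I)$ be the set of dyadic intervals of length $2^{-j}$ contained in the blocks indexed by $I$. Take independent standard Gaussian vectors $\zeta_J$ in $\R^d$, independent of $(X,Y)$, and define
\begin{equation}\label{Gamma}
\Gamma_t=\Gamma^{I,N}_t=\sum_{j=1}^N\sqrt{\alpha_j}\sum_{J\in\mc J_j(I)}\frac{|J\cap[0,t]|}{\sqrt{|J|}}\,\zeta_J,
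\qquad\alpha_j=\frac{2^{-j/2}}j.
\end{equation}
On each of these blocks, the inner sum is a polygonal interpolation of a Brownian motion. Since $\sum_j\sqrt{\alpha_j}<\infty$, the series converges uniformly almost surely. We also set
\begin{equation}\label{tau}
\sigma(t)=\frac{\sqrt t}{16\log_2(4/t)},\qquad
\tau_N(t)=t+\int_0^t\sigma(u)1_{\{u\geq2^{1-N}\}}\dd u,\qquad0<t\leq1,
\end{equation}
and $\tau_N(t)=t$ for $t>1$. The function $\sigma$ is increasing and bounded by $1/32$, so $t\leq\tau_N(t)\leq2t$.

\begin{prop}\label{prop:pert}
Let the initial law be a probability density $f$.\smallskip

\noindent{\rm(1$\cc$)} The law $\bQ$ of $X+\Gamma$ is equivalent to $\bP_f$, and
\begin{equation}\label{cost}
\int\Big(\frac{\dd\bP_f}{\dd\bQ}\Big)^q\dd\bQ\leq\e^{6dq^2|I|},\qquad q>1.
\end{equation}
If $N<\infty$, then $\dd\bQ/\dd\bP_f$ is a positive continuous function of the values of the path at finitely many multiples of $2^{-N}$.\smallskip

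\noindent{\rm(2$\cc$)} Let $V$ be a covariance, and let $0<t_1<\dots<t_k$ satisfy $\lceil t_l\rceil\in I$ for all $l$. Then
\begin{equation}\label{compare}
\begin{split}
&\bE\prod_{l=1}^kV(X_{t_l}+\Gamma_{t_l}-Y_{t_l})\\
&\quad\leq\int(\tilde f*h_{t_1})(z_1)V(z_1)\prod_{l=2}^kh_{\tau_N(t_l-t_{l-1})}(z_l-z_{l-1})V(z_l)\,\dd z_1\cdots\dd z_k.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
{\bf(1$\cc$)} The perturbation changes neither $X_0$ nor the increments outside the blocks of $I$. On one such block, each coordinate of $\dd\Gamma$ has covariance operator $\sum_{j\leq N}\alpha_j\Pi_j$. Here $\Pi_j$ is the orthogonal projection onto the functions that are constant on dyadic intervals of length $2^{-j}$. This operator is diagonal in the Haar basis. For $i\geq0$, the $2^i$ Haar functions supported on intervals of length $2^{-i}$ have eigenvalue
\[
b_i=\sum_{i<j\leq N}\alpha_j\leq\frac{3\cdot2^{-i/2}}{i+1},
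\]
and the constant function has eigenvalue $b_0$. The squares of all these eigenvalues sum to at most $9+9\pi^2/6<24$.

The Haar coefficients of the increments are thus independent under both laws. Each has law $\mc N(0,1)$ under $\bP_f$ and $\mc N(0,1+b)$ under $\bQ$, where $b$ is its eigenvalue. Kakutani's theorem \cite{Kak} gives the equivalence. One coefficient contributes to the left side of \eqref{cost} the factor
\[
(1+b)^{q/2}(1+qb)^{-1/2}\leq\exp\big\{\tfrac12[qb-\log(1+qb)]\big\}\leq\e^{q^2b^2/4}.
\]
Multiplying over coefficients, coordinates and blocks proves \eqref{cost}. If $N<\infty$, then $b_i=0$ for $i\geq N$, which gives the last assertion.\smallskip

\noindent{\bf(2$\cc$)} By Bochner's theorem, $V(x)=\int\e^{\mathrm i\kappa\cdot x}\pi(\dd\kappa)$ for a finite nonnegative measure $\pi$. Put $t_0=0$ and $p_l=\kappa_l+\dots+\kappa_k$. Let $P$ be the step function equal to $p_l$ on $(t_{l-1},t_l]$ and to zero after $t_k$. The left side of \eqref{compare} equals
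\begin{equation}\label{fourier}
\int|\hat f(p_1)|^2\exp\Big\{-\sum_{l=1}^k|p_l|^2(t_l-t_{l-1})
-\frac12\sum_{j=1}^N\sum_{J\in\mc J_j(I)}\frac{\alpha_j}{|J|}\Big|\int_JP\Big|^2\Big\}\prod_{l=1}^k\pi(\dd\kappa_l).
\end{equation}
The integrand is nonnegative. We therefore obtain an upper bound by discarding terms from the double sum.

Take $l\geq2$ such that $t=t_l-t_{l-1}$ lies in $[2^{1-N},1]$. The endpoints of $(t_{l-1},t_l]$ lie in equal or adjacent blocks of $I$, so this interval is covered by blocks of $I$. Let $j$ be the least integer with $2^{-j}\leq t/2$. Then $1\leq j\leq N$ and $2^{-j}>t/4$, and the interval contains some $J\in\mc J_j(I)$. The corresponding term of the double sum, including the factor $1/2$, is
\[
\frac{2^{-3j/2}}{2j}|p_l|^2\geq t\sigma(t)|p_l|^2\geq(\tau_N(t)-t)|p_l|^2.
\]
For all other $l\geq2$ we have $\tau_N(t)=t$. Different $l$ use different intervals $J$. Hence the exponent in \eqref{fourier} is at most
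\[
-|p_1|^2t_1-\sum_{l=2}^k|p_l|^2\tau_N(t_l-t_{l-1}).
\]
With this exponent, \eqref{fourier} is the Fourier representation of the right side of \eqref{compare}.
\end{proof}

The next lemma will be used to sum the bounds \eqref{compare} over $k$.

\begin{lem}\label{lem:series}
Let $\mc K$ be a bounded, positivity preserving operator on $L^2$. Let $0\leq v\in L^2$ and $\kappa>0$. Suppose that
\[
\la\psi,\mc K\psi\ra\leq\|\psi\|_2^2-\kappa\la v,\psi\ra^2\qquad\text{for all }0\leq\psi\in L^2.
\]
Then $\sum_{k\geq0}\la v,\mc K^kv\ra\leq1/\kappa$.
\end{lem}

\begin{proof}
The function $\psi=\sum_{k=0}^n\mc K^kv$ is nonnegative, and $\psi-\mc K\psi=v-\mc K^{n+1}v\leq v$. Therefore $\kappa\la v,\psi\ra^2\leq\la\psi,\psi-\mc K\psi\ra\leq\la v,\psi\ra$. Let $n\to\infty$.
\end{proof}

\section{Fractional moments of the collision functional}\label{sec:frac}
In this section we prove Theorem~\ref{thm:main} and its corollary. Both follow from an estimate for
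\[
D(X)=\bE^Y\Big[\exp\int_0^\infty V(X_s-Y_s)\,\dd s-1\Big],
\]
in which one replica is frozen.

\begin{prop}\label{prop:frac}
Let $d\geq3$, $2<a<d$ and $2/a<r<1$. There are $\ell_0,\eta\in(0,1/2]$ and $C<\infty$, depending only on $(d,a,r)$, with the following property. If a covariance $V$ satisfies
\begin{equation}\label{hyp0}
\lambda(V)\leq\tfrac12,\qquad V(x)\leq\eta(1+|x|)^{-a}\quad\text{for }|x|>\ell_0,
\end{equation}
then every initial density $f$ with $\|f\|_\infty\leq1$ satisfies
\[
\bE_f[D(X)^r]\leq C\|f\|_\infty^{(ar-2)/d}.
\]
\end{prop}

\subsection{Reduction to a Green function estimate}
\begin{proof}[Proof of Proposition~\ref{prop:frac}]
We take $N=\infty$ in Section~\ref{sec:pert} and write $\tau=\tau_\infty$. Put $q=1/(1-r)$. Since $ar>2$, we can fix $s$ with
\begin{equation}\label{s}
\frac1r-1<s<\frac a2-1.
\end{equation}
A constant $M$ is chosen in Step~1, and $\ell_0$ and $\eta$ are chosen in Step~3. No constant in the proof depends on $V$ or $f$.\smallskip

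\noindent{\bf Step 1 (coarse graining).} Expanding the exponential gives $D=\sum_ID_I$. The sum is over finite nonempty sets of positive integers, and
\begin{equation}\label{DI}
D_I(X)=\sum_{k\geq1}\int_{\substack{0<t_1<\dots<t_k\\ \{\lceil t_1\rceil,\dots,\lceil t_k\rceil\}=I}}
\bE^Y\prod_{l=1}^kV(X_{t_l}-Y_{t_l})\,\dd t_1\cdots\dd t_k.
\end{equation}
Put $u_I=\bE[D_I(X+\Gamma^{I,\infty})]$ and $K=\e^{6dq}$. H\"older's inequality and \eqref{cost} give
\[
\bE_f[D_I^r]=\int D_I^r\,\frac{\dd\bP_f}{\dd\bQ}\,\dd\bQ\leq K^{|I|}u_I^r.
\]
For $I=\{i_1<\dots<i_m\}$, introduce the weight
\[
w_I=\prod_{n=2}^m\e^M(i_n-i_{n-1})^s.
\]
By \eqref{s}, $srq>1$. We fix $M>0$ so large that $K^q\e^{-Mrq}\sum_{j\geq1}j^{-srq}\leq1/2$. Then $\sum_{\min I=i}K^{q|I|}w_I^{-rq}\leq2K^q$ for each $i$. We apply subadditivity of $x\mapsto x^r$, followed by H\"older's inequality over the sets with $\min I=i$. This yields
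\begin{equation}\label{step1}
\bE_f[D^r]\leq C\sum_{i\geq1}S_i^r,\qquad S_i=\sum_{\min I=i}u_Iw_I.
\end{equation}

\noindent{\bf Step 2 (a Markovian bound).} Consider times $t_1<\dots<t_k$ as in \eqref{DI}. Call a gap $t=t_l-t_{l-1}$ short if $t\leq1$, and long otherwise. A long gap contributes at most $\e^M(2t)^s$ to $w_I$. A short gap contributes $\e^M$ if it changes the block, and $1$ if it does not. A maximal string of short gaps with total length $T$ changes the block at most $T+1$ times. The number of such strings is at most one more than the number of long gaps. Hence
\[
w_I\leq\e^M\prod_{l=2}^k\omega(t_l-t_{l-1}),\qquad
\omega(t)=\begin{cases}\e^{Mt},&t\leq1,\\ \e^{2M}(2t)^s,&t>1.\end{cases}
\]
Combining this with \eqref{compare} and integrating over $t_1$ and the gaps, we get
\begin{equation}\label{step2}
S_i\leq\e^M\sum_{k\geq0}\la\phi_i,V(\mc GV)^k1\ra,
\end{equation}
where
\[
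\mc G=\int_0^\infty\omega(t)h_{\tau(t)}\,\dd t,\qquad\phi_i=\int_{i-1}^i\tilde f*h_t\,\dd t.
\]
Each $\phi_i$ is a probability density, and
\begin{equation}\label{mi}
\|\phi_i\|_\infty\leq m_i:=\min\{\|f\|_\infty,(i-1)^{-d/2}\}\leq1.
\end{equation}

\noindent{\bf Step 3 (the operator inequality).} Write $V_0=V1_{\{|x|\leq\ell_0\}}$ and $V_1=V-V_0$. Let $v,v_0,v_1$ be the square roots of $V,V_0,V_1$, and set $\mc K=v\mc Gv$. Since $a<d$, we have $h_t*(1+|\cdot|)^{-a}\leq C(1+t)^{-a/2}$. By \eqref{s} and \eqref{hyp0}, it follows that
\begin{equation}\label{far}
\|\mc G*V_1\|_\infty\leq C_1\eta,
\end{equation}
where $C_1$ does not depend on $\ell_0$ or $\eta$. Likewise $\mc G*V$ is bounded. The Schur test with test functions $v$ and $v_1$ shows that $\mc K$ is bounded on $L^2$ and that $\|v_1\mc Gv_1\|\leq C_1\eta$. We claim that, for suitable $\ell_0$ and $\eta$,
\begin{equation}\label{form}
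\la\psi,\mc K\psi\ra\leq\|\psi\|_2^2-\la v_0,\psi\ra^2,\qquad0\leq\psi\in L^2.
\end{equation}

We first compare $\mc G$ with $G_1$. A change of variables gives the pointwise bound
\[
G_1\geq\int_0^1\e^{-\tau(t)}(1+\sigma(t))h_{\tau(t)}\,\dd t.
\]
Since $\sigma(t)/t\to\infty$ as $t\to0$, there is $t_*\in(0,1]$, depending only on $M$, such that
\[
\e^{-\tau(t)}(1+\sigma(t))-\e^{Mt}\geq\sigma(t)/2,\qquad0<t\leq t_*.
\]
Therefore, pointwise,
\begin{equation}\label{split}
\mc G\leq G_1-\mc F+\mc E,\qquad
\mc F=\frac12\int_0^{t_*}\sigma(t)h_{\tau(t)}\,\dd t,\qquad
\mc E=\int_{t_*}^\infty\omega(t)h_{\tau(t)}\,\dd t.
\end{equation}
Fix $0\leq\psi\in L^2$, and put $\psi_1=\psi1_{\{|x|>\ell_0\}}$. We test the three kernels in \eqref{split} against $v\psi$.

For $G_1$, let $\tilde V=V+V_1/(2\eta)$. By \eqref{hyp0}, $\lambda(\tilde V)\leq1$. Also $V\leq\tilde V/2$ on $\{|x|>\ell_0\}$, because $\eta\leq1/2$. Thus \eqref{BS} gives
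\begin{equation}\label{G1}
\la v\psi,G_1v\psi\ra\leq\int_{\{V>0\}}\frac V{\tilde V}\,\psi^2\leq\|\psi\|_2^2-\tfrac12\|\psi_1\|_2^2.
\end{equation}

For $\mc F$, note that $h_{\tau(t)}(x)\geq ct^{-d/2}$ when $|x|\leq2\ell_0$ and $t\geq\ell_0^2$. Since $\mc F$ and $\psi$ are nonnegative, for $\ell_0^2<t_*$ we obtain
\begin{equation}\label{F}
\la v\psi,\mc Fv\psi\ra\geq\kappa(\ell_0)\la v_0,\psi\ra^2,\qquad
\kappa(\ell_0)=c\int_{\ell_0^2}^{t_*}\frac{t^{(1-d)/2}}{\log_2(4/t)}\,\dd t.
\end{equation}
Because $d\geq3$, $\kappa(\ell_0)\to\infty$ as $\ell_0\to0$.

Finally, the kernel $\mc E$ is positive definite and satisfies $0\leq\mc E\leq\mc G$. It is bounded by $\mc E(0)$, which is finite because $s<d/2-1$. Writing $v\psi=v_0\psi+v_1\psi_1$, we get
\begin{equation}\label{E}
\la v\psi,\mc Ev\psi\ra\leq2\mc E(0)\la v_0,\psi\ra^2+2C_1\eta\|\psi_1\|_2^2.
\end{equation}

Now choose $\ell_0,\eta\in(0,1/2]$ with $\kappa(\ell_0)\geq2\mc E(0)+1$ and $C_1\eta\leq1/4$. Then \eqref{split}--\eqref{E} prove \eqref{form}. By Lemma~\ref{lem:series},
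\begin{equation}\label{near}
\sum_{k\geq0}\la v_0,\mc K^kv_0\ra\leq1.
\end{equation}

\noindent{\bf Step 4 (summation).} By \eqref{far}, the operator $\mc S=\sum_{k\geq0}(\mc GV_1)^k$ has norm at most $2$ on $L^\infty$. Expand each factor $V$ in \eqref{step2} as $V_0+V_1$. All resulting terms are nonnegative. Those with no factor $V_0$ add up to
\[
\la\phi_i,V_1\mc S1\ra\leq2\int\phi_i(x)|x|^{-a}\,\dd x\leq Cm_i^{a/d}.
\]
The last inequality follows from \eqref{mi} by splitting the integral at $|x|=m_i^{-1/d}$. We cut each of the other terms at its first and last factors $V_0$. By \eqref{near}, these terms add up to
\[
\sum_{k\geq0}\big\la v_0\,\mc S\phi_i,\mc K^k(v_0\,\mc S1)\big\ra\leq4m_i.
\]
Hence $S_i\leq Cm_i^{a/d}$. Put $F=\|f\|_\infty$. Since $ar>2$, \eqref{step1} gives
\[
\bE_f[D^r]\leq C(1+F^{-2/d})F^{ar/d}+C\sum_{j>F^{-2/d}}j^{-ar/2}\leq CF^{(ar-2)/d}.\qedhere
\]
\end{proof}

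\subsection{Weak disorder and deterministic limits}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=p-1$, and take $\ell_0$ and $\eta$ from Proposition~\ref{prop:frac}. We set $\delta=2^{-a}\eta\ell_0^2$.\smallskip

\noindent{\bf Step 1 (scaling).} Let $L=(\ell/\ell_0)^2$. By Brownian scaling, the law of $D(X)$ is unchanged when $V$ and $f$ are replaced by
\[
V^L(x)=LV(\sqrt Lx),\qquad f^L(x)=L^{d/2}f(\sqrt Lx).
\]
Under \eqref{hyp}, $\lambda(V^L)\leq\delta\ell_0^{-2}\leq1/2$. For $|x|>\ell_0$ we have $1+|x|\leq2|x|/\ell_0$, and so
\[
V^L(x)\leq\delta\ell_0^{a-2}|x|^{-a}\leq\eta(1+|x|)^{-a}.
\]
Thus $V^L$ satisfies \eqref{hyp0}. Consequently,
\begin{equation}\label{Dbound}
\bE_f[D^r]\leq C(\ell^d\|f\|_\infty)^{(ar-2)/d}\qquad\text{whenever }\ell^d\|f\|_\infty\leq\ell_0^d.
\end{equation}

\noindent{\bf Step 2 (size biasing).} Let $\mu$ be any initial law. Write $Z=Z_t(\mu,\varphi)$ and $m=\bE_\mu[\varphi(X)]\in[0,1]$. For a fixed path $X$, \eqref{env} shows that $\mc W_t(X)$ is a probability density on the space of environments, and that
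\[
\EE[\mc W_t(X)Z]=\bE^Y\Big[\varphi(Y)\exp\int_0^tV(X_s-Y_s)\,\dd s\Big]\leq m+D(X).
\]
Jensen's inequality with respect to this density gives
\begin{equation}\label{birkner}
\EE[Z^p]=\bE_\mu\big[\varphi(X)\,\EE[\mc W_t(X)Z^r]\big]
\leq\bE_\mu\big[\varphi(X)(m+D(X))^r\big]\leq m^p+\bE_\mu[D^r].
\end{equation}

\noindent{\bf Step 3 (proof of (1$\cc$)).} Let $\mu=\delta_0$. The integral of $V(X_s-Y_s)$ over $[0,L]$ is at most $LV(0)$. After time $L$, the replicas are independent Brownian motions with the initial density $f=h_{L/2}$. Hence
\[
\bE_{\delta_0}[D^r]\leq\e^{rLV(0)}(1+\bE_f[D^r]).
\]
Since $L^{d/2}\|f\|_\infty\leq1$, the right side is finite by \eqref{Dbound}. Now apply \eqref{birkner} with $\varphi=1$.\smallskip

\noindent{\bf Step 4 (proof of (2$\cc$)).} Put $\Xi=|Z-m|$. As $\EE[\Xi]\leq2$, we may assume that $\ell^d\|f\|_\infty\leq\ell_0^d$, after enlarging $C$. Taylor's formula gives
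\[
Z^p-m^p-pm^{p-1}(Z-m)\geq\tfrac12p(p-1)\,\Xi^2(1+\Xi)^{p-2}.
\]
Since $\EE[Z]=m$, it follows from \eqref{birkner} that $\EE[\Xi^2(1+\Xi)^{p-2}]\leq C\bE_f[D^r]$. By the Cauchy--Schwarz inequality,
\[
\EE[\Xi]^2\leq\EE[\Xi^2(1+\Xi)^{p-2}]\;\EE[(1+\Xi)^{2-p}]\leq3C\,\bE_f[D^r].
\]
The bound \eqref{Dbound} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
{\bf(1$\cc$)} Choose $a$ near $d$ and $p$ near $2$ so that $a(p-1)-2>\max\{2\chi,0\}$. For all small $\vep$, \eqref{hyp} holds with $\ell=\vep$. Apply Theorem~\ref{thm:main} (2$\cc$).\smallskip

\noindent{\bf(2$\cc$)} If $\lambda(V)>0$, there is a nonnegative $\psi\in C_c^\infty$ with $\|\psi\|_2=1$ and $\la\psi,(\Delta+V)\psi\ra>0$. Then
\[
\EE[Z_{t+1}(\delta_0,1)^2]\geq\la h_1,\e^{t(\Delta+V)}1\ra\geq c\la\psi,\e^{t(\Delta+V)}\psi\ra
\geq c\,\e^{t\la\psi,(\Delta+V)\psi\ra}\to\infty.
\]
Thus $\beta_{L^2}<\infty$, and by continuity $\lambda(\beta_{L^2}^2R)=0$. It follows that
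\[
\lambda(\beta^2R)\leq(\beta^2-\beta_{L^2}^2)_+R(0).
\]
We may decrease $a$ so that $a<d$. Fix an admissible $p$ and the corresponding $\delta$. Since $a>2$, the covariance $(\beta_{L^2}^2+1)R$ satisfies the second condition in \eqref{hyp} for some large $\ell$. Theorem~\ref{thm:main} (1$\cc$) then applies with $\eta_R=\min\{1,\delta/(\ell^2R(0))\}$. If $R$ is supported in $\{|x|\leq\ell\}$, the second condition in \eqref{hyp} holds for every $\beta$, and we take $a=5/2$ and $p=19/10$.
\end{proof}

\section{Singularity of a path with a point interaction}\label{sec:sing}
This section proves Theorem~\ref{thm:nogo}, so $d=3$ throughout. We use the perturbation $\Gamma^{\{1\},N}$ with $N$ finite. Let $\varrho_N$ be the density of the law of $X+\Gamma^{\{1\},N}$ with respect to $\bP$. By Proposition~\ref{prop:pert} (1$\cc$), it is a positive continuous cylinder function on $\Omega$, which allows us to pass to the zero-range limit.

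\begin{prop}\label{prop:sing}
For every $\theta\in\R$, $\lim_{N\to\infty}\nu^\theta(\varrho_N)=0$.
\end{prop}

\begin{proof}
{\bf Step 1 (approximation).} Take a nonzero covariance $R$ supported in the unit ball. For $k\geq0$, let $\varkappa(k)$ be the largest eigenvalue of the operator with kernel
\[
R(x)^{1/2}\,\frac{\e^{-k|x-y|}}{4\pi|x-y|}\,R(y)^{1/2}.
\]
Normalize $R$ so that $\varkappa(0)=1$. By the Perron--Frobenius theorem, this eigenvalue is simple and has a nonnegative unit eigenfunction $\psi_0$. Thus $\Delta+R$ has a simple zero-energy resonance and no zero eigenvalue. In this situation, \cite[Theorem~I.1.2.5]{AGHH} states that for each $\theta$ there is $b\in\R$ such that
\[
\Delta+V_\vep\to\Delta_\theta\quad\text{in the norm resolvent sense},\qquad
V_\vep(x)=(1+b\vep)\vep^{-2}R(x/\vep).
\]
First-order perturbation theory gives $\varkappa'(0)=-\la R^{1/2},\psi_0\ra^2/(4\pi)<0$. Hence there is $\Lambda>0$ with $(1+b\vep)\varkappa(\sqrt\Lambda\,\vep)\leq1$ for small $\vep$. By scaling and \eqref{BS}, $\lambda(V_\vep)\leq\Lambda$ for these $\vep$. This uniform bound and the resolvent convergence imply that $\e^{t(\Delta+V_\vep)}\to\e^{t\Delta_\theta}$ strongly on $L^2$.

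Let $U_\vep$ be $\bP\otimes\bP$ weighted by $\exp\int_0^1V_\vep(X_s-Y_s)\dd s$. Separate the relative coordinate from the center of mass in the Feynman--Kac formula. The strong convergence then gives $U_\vep(\Psi)\to U^\theta(\Psi)$ whenever $\Psi$ is a product of functions in $C_c(\R^6)$ at times $0=t_0<\dots<t_m=1$. By the Stone--Weierstrass theorem, the finite-dimensional marginals converge vaguely. The measures $U_\vep-\bP\otimes\bP$ are nonnegative, and $\varrho_N$ is nonnegative and continuous. Therefore
\begin{equation}\label{fatou}
\nu^\theta(\varrho_N)\leq\liminf_{\vep\to0}\,(U_\vep-\bP\otimes\bP)(\varrho_N\otimes1)
=\liminf_{\vep\to0}\bE\big[D^\vep_{\{1\}}(X+\Gamma^{\{1\},N})\big],
\end{equation}
where $D^\vep_{\{1\}}$ is defined by \eqref{DI} with $V=V_\vep$.\smallskip

\noindent{\bf Step 2 (the estimate on one block).} Put $v=V_\vep^{1/2}$ and $\mc G_N=\int_0^1h_{\tau_N(t)}\dd t$. By \eqref{compare}, the last expectation in \eqref{fatou} is at most
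\begin{equation}\label{oneblock}
\|f\|_\infty\sum_{k\geq0}\la v,(v\mc G_Nv)^kv\ra.
\end{equation}
Changing variables in $G_\Lambda$ and using $\tau_N(t)\leq2t$, we obtain the pointwise bound
\begin{align*}
G_\Lambda-\mc G_N&\geq\int_0^1\big[\e^{-\Lambda\tau_N(t)}\tau_N'(t)-1\big]h_{\tau_N(t)}\,\dd t\\
&\geq\int_0^1\big[\e^{-2\Lambda}\sigma(t)1_{\{t\geq2^{1-N}\}}-2\Lambda t\big]h_{\tau_N(t)}\,\dd t.
\end{align*}
For $|x|\leq2^{-N}$ and $2^{1-N}\leq t\leq1$, we have $h_{\tau_N(t)}(x)\geq ct^{-3/2}$. The bound $h_{\tau_N(t)}\leq t^{-3/2}$ always holds. Hence, for $0<|x|\leq2^{-N}$,
\[
G_\Lambda(x)-\mc G_N(x)\geq\kappa_N:=c\int_{2^{1-N}}^1\frac{\dd t}{t\log_2(4/t)}-4\Lambda.
\]
Here $c$ depends only on $\Lambda$, so $\kappa_N\to\infty$. If $\vep$ is small and $2\vep\leq2^{-N}$, then \eqref{BS} gives
\[
\la\psi,v\mc G_Nv\psi\ra\leq\|\psi\|_2^2-\kappa_N\la v,\psi\ra^2,\qquad0\leq\psi\in L^2.
\]
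For large $N$, Lemma~\ref{lem:series} bounds \eqref{oneblock} by $\|f\|_\infty/\kappa_N$. The proposition follows from \eqref{fatou}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
{\bf(1$\cc$)} Put $u_N=\nu^\theta(\varrho_N)^{1/2}+1/N$ for large $N$. Then $u_N\to0$, and
\[
g_N=\min\{1,\varrho_N/u_N\}
\]
is a continuous cylinder function with values in $[0,1]$. By \eqref{cost} with $q=2$, $\bP(1/\varrho_N)\leq\e^{72}$. Therefore
\begin{equation}\label{g}
\bP(1-g_N)\leq\bP(\varrho_N<u_N)\leq\e^{72}u_N\to0,\qquad\nu^\theta(g_N)\leq u_N\to0.
\end{equation}
The total mass of the minimum $\nu^\theta\wedge\bP$ is at most $\nu^\theta(g_N)+\bP(1-g_N)$, and so it is zero.\smallskip

\noindent{\bf(2$\cc$)} By linearity we may assume $0\leq\varphi\leq1$. Since $U^\theta-\bP\otimes\bP$ is nonnegative,
\[
\lim_{k\to\infty}\EE\big[(M_k(g_N\varphi)-\bP(g_N\varphi))^2\big]
=(U^\theta-\bP\otimes\bP)(g_N\varphi\otimes g_N\varphi)\leq\nu^\theta(g_N).
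\]
Since $M_k$ is nonnegative, the convergence of first moments gives
\[
\limsup_{k\to\infty}\EE\big|M_k((1-g_N)\varphi)-\bP((1-g_N)\varphi)\big|\leq2\bP(1-g_N).
\]
Thus
\[
\limsup_{k\to\infty}\EE|M_k(\varphi)-\bP(\varphi)|\leq\nu^\theta(g_N)^{1/2}+2\bP(1-g_N),
\]
and the right side tends to zero by \eqref{g}.\smallskip

\noindent{\bf(3$\cc$)} If such an $M$ existed, (2$\cc$) with $M_k=M$ would give $M(\Omega)=1$ almost surely. But $\EE[M(\Omega)^2]=1+\nu^\theta(\Omega)>1$ by \eqref{htheta}, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABD} {\sc Albeverio, S.}, {\sc Brze\'zniak, Z.} and {\sc D\k{a}browski, L.} (1995). Fundamental solution of the heat and Schr\"odinger equations with point interaction. \emph{J. Funct. Anal.} {\bf130} 220--254.

\bibitem{AGHH} {\sc Albeverio, S.}, {\sc Gesztesy, F.}, {\sc H{\o}egh-Krohn, R.} and {\sc Holden, H.} (2005). \emph{Solvable Models in Quantum Mechanics}. Second edition. AMS Chelsea.

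\bibitem{BL} {\sc Berger, Q.} and {\sc Lacoin, H.} (2018). Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift. \emph{J. Inst. Math. Jussieu} {\bf17} 305--346.

\bibitem{BT} {\sc Berger, Q.} and {\sc Toninelli, F.L.} (2010). On the critical point of the random walk pinning model in dimension $d=3$. \emph{Electron. J. Probab.} {\bf15} 654--683.

\bibitem{Ber} {\sc Berman, S.M.} (1973). Local nondeterminism and local times of Gaussian processes. \emph{Indiana Univ. Math. J.} {\bf23} 69--94.

\bibitem{BC} {\sc Bertini, L.} and {\sc Cancrini, N.} (1998). The two-dimensional stochastic heat equation: renormalizing a multiplicative noise. \emph{J. Phys. A} {\bf31} 615--622.

\bibitem{Bir} {\sc Birkner, M.} (2004). A condition for weak disorder for directed polymers in random environment. \emph{Electron. Commun. Probab.} {\bf9} 22--25.

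\bibitem{BGH} {\sc Birkner, M.}, {\sc Greven, A.} and {\sc den Hollander, F.} (2011). Collision local time of transient random walks and intermediate phases in interacting stochastic systems. \emph{Electron. J. Probab.} {\bf16} 552--586.

\bibitem{BS1} {\sc Birkner, M.} and {\sc Sun, R.} (2010). Annealed vs quenched critical points for a random walk pinning model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf46} 414--441.

\bibitem{BS2} {\sc Birkner, M.} and {\sc Sun, R.} (2011). Disorder relevance for the random walk pinning model in dimension 3. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf47} 259--293.

\bibitem{CSZ} {\sc Caravenna, F.}, {\sc Sun, R.} and {\sc Zygouras, N.} (2023). The critical 2d stochastic heat flow. \emph{Invent. Math.} {\bf233} 325--460.

\bibitem{Che} {\sc Cheridito, P.} (2001). Mixed fractional Brownian motion. \emph{Bernoulli} {\bf7} 913--934.

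\bibitem{CM} {\sc Clark, J.} and {\sc Mian, B.} (2024). Continuum polymer measures corresponding to the critical 2d stochastic heat flow. arXiv:2409.01510.

\bibitem{CY} {\sc Comets, F.} and {\sc Yoshida, N.} (2005). Brownian directed polymers in random environment. \emph{Comm. Math. Phys.} {\bf254} 257--287.

\bibitem{CNN} {\sc Cosco, C.}, {\sc Nakajima, S.} and {\sc Nakashima, M.} (2022). Law of large numbers and fluctuations in the sub-critical and $L^2$ regions for SHE and KPZ equation in dimension $d\geq3$. \emph{Stochastic Process. Appl.} {\bf151} 127--173.

\bibitem{CKMV} {\sc Cranston, M.}, {\sc Koralov, L.}, {\sc Molchanov, S.} and {\sc Vainberg, B.} (2010). A solvable model for homopolymers and self-similarity near the critical point. \emph{Random Oper. Stoch. Equ.} {\bf18} 73--95.

\bibitem{DGLT} {\sc Derrida, B.}, {\sc Giacomin, G.}, {\sc Lacoin, H.} and {\sc Toninelli, F.L.} (2009). Fractional moment bounds and disorder relevance for pinning models. \emph{Comm. Math. Phys.} {\bf287} 867--887.

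\bibitem{GLT} {\sc Giacomin, G.}, {\sc Lacoin, H.} and {\sc Toninelli, F.L.} (2010). Marginal relevance of disorder for pinning models. \emph{Comm. Pure Appl. Math.} {\bf63} 233--265.

\bibitem{HXX} {\sc Hong, J.}, {\sc Xiong, J.} and {\sc Xu, W.} (2026). A phase transition and critical persistence for superprocesses in random environments. arXiv:2611.36845.

\bibitem{Junk} {\sc Junk, S.} (2022). Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.

\bibitem{JL} {\sc Junk, S.} and {\sc Lacoin, H.} (2024). Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.

\bibitem{Kak} {\sc Kakutani, S.} (1948). On equivalence of infinite product measures. \emph{Ann. of Math.} {\bf49} 214--224.

\bibitem{MT} {\sc Mueller, C.} and {\sc Tribe, R.} (2004). A singular parabolic Anderson model. \emph{Electron. J. Probab.} {\bf9} 98--144.

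\bibitem{MSZ} {\sc Mukherjee, C.}, {\sc Shamov, A.} and {\sc Zeitouni, O.} (2016). Weak and strong disorder for the stochastic heat equation and continuous directed polymers in $d\geq3$. \emph{Electron. Commun. Probab.} {\bf21}, no.~61.

\bibitem{Nak} {\sc Nakashima, M.} (2026). Feynman--Kac formula for the heat equation with a one-center point interaction in $d=3$. arXiv:2606.11677.

\bibitem{RS} {\sc Reed, M.} and {\sc Simon, B.} (1975). \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}. Academic Press.

\bibitem{Ton} {\sc Toninelli, F.L.} (2009). Coarse graining, fractional moments and the critical slope of random copolymers. \emph{Electron. J. Probab.} {\bf14} 531--547.

\bibitem{Tsai} {\sc Tsai, L.-C.} (2024). Stochastic heat flow by moments. arXiv:2410.14657.
\end{thebibliography}
\end{document}
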